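\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ap}{\alpha'}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}

\title{An entropy bound on the absorption of moduli\\ by black holes in string theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the low frequency absorption cross section $\sigma$ of torus moduli with the entropy $S$ of the absorbing black hole, to first order in $\ap$ in heterotic and bosonic string theory. It has been argued that such intrinsically stringy scalars obey $\sigma=4GS$. We show instead that $\sigma\le 4GS$ for regular stationary black holes made of the metric, two-form and dilaton, with any rotation, temperature and horizon topology. The difference $4GS-\sigma$ is the integral of a sum of squares over the horizon, plus a multiple of the principal eigenvalue of the horizon stability operator. In the heterotic theory equality holds exactly when the horizon is extremal and its rotation one-form equals its electric three-form flux. If that flux is nonzero, the near-horizon geometry is then an $AdS_3$ fibration. Supersymmetric black holes with an $AdS_3$ throat of radius $\ell$ have the opposite orientation, and for them $4GS/\sigma=1+2\ap/\ell^2$. We give closed expressions for the Kerr black hole and for static three- and four-charge black holes at any temperature.
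\end{abstract}

\section{Introduction and summary}

In Einstein gravity a black hole absorbs a minimally coupled massless scalar of low frequency with a cross section equal to the area of its horizon. This was established for spherical symmetry in \cite{DGM} and, under a regularity hypothesis, for stationary black holes in \cite{Higuchi}. In terms of the entropy it reads $\sigma=4GS$. Once $\ap$ corrections are included the area and the entropy are different quantities, and one may ask which of them the cross section follows.

For particular nonextremal solutions this question was studied in \cite{MS,Moura11}. For extremal spherically symmetric black holes, Moura \cite{Moura} found that an external minimally coupled scalar keeps $\sigma=A_H$, and gave many examples in which this differs from $4GS$. The scalars of string theory itself are another matter, because their own action has higher derivative terms. Kuperstein and Murthy \cite{KM} treated a torus modulus on the 1/4 BPS heterotic black holes in $d=4,5$ with the pole method \cite{Paulos}, and reported $\sigma=4GS$ at first order in $\ap$. From this, and from the invariance of both sides under field redefinitions, it was argued in \cite{Moura} that $\sigma=4GS$ should hold for stringy scalars in general. A proof was left as an open problem.

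In this article we settle the question at first order in $\ap$, without assuming spherical symmetry, extremality or supersymmetry. We take a stationary black hole times a flat torus, and scatter a shape modulus of the torus. Let $X$ be the rotation one-form of a horizon cross section $\Sigma$, and $Y$ the electric part of the three-form flux on it. Under the hypotheses listed in section \ref{s:back}, our main result for the heterotic string is
\be\label{main}
4GS-\sigma=\frac{\ap}{8}\int_\Sigma|X-Y|^2\,dA+\frac{\ap}{2}\,\mu\,A_H+O(\ap^2).
\ee
For an extremal horizon $\mu=0$ and $\Sigma$ is arbitrary. For a nonextremal horizon $\mu>0$ is the principal eigenvalue of the stability operator, and $\Sigma$ is a preferred cross section. The formula covering the bosonic string as well is (\ref{general}). It has three consequences, each at first order in $\ap$.
\begin{itemize}
\item One always has $\sigma\le4GS$, and the inequality is strict at nonzero temperature.
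\item Equality holds if and only if the horizon is extremal and $X=Y$. This condition forces $X$ to be a Killing vector of constant norm, and the near-horizon geometry to be an $AdS_3$ fibration, or a product with $\mathbb R^{1,1}$ if $X=0$.
\item Supersymmetric horizons have $X=-Y$, so they do not saturate the bound unless $X=0$.
\end{itemize}
The conjectured equality is therefore false, and it fails for the very solutions that suggested it. Since this disagrees with \cite{KM}, we repeat that case with the action and near-horizon data used there.

The entropy formula we start from is that of \cite{Tachikawa,EOP}. Its departure from the area has been evaluated before on particular heterotic solutions, for instance in \cite{CMOR,CORT,Ruiperez}. The positivity argument is modelled on the proof of the horizon topology theorem \cite{GS}, and the analysis of the equality case on the proof that compact steady Ricci solitons are gradient \cite{Perelman,OSW}. What is new, to our knowledge, is the identity (\ref{main}), the resulting bound, and the determination of the black holes that saturate it.

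The article is organized as follows. In section \ref{s:sigma} we obtain the corrected wave equation of the modulus and its cross section. In section \ref{s:entropy} we express the entropy through horizon data. In section \ref{s:compare} we prove the identity and the bound, and solve the equality condition. Sections \ref{s:neutral} and \ref{s:charged} treat neutral and charged examples, and section \ref{s:MT} contains the comparison with \cite{KM}. We discuss the results in section \ref{s:disc}.

\section{The absorption cross section of torus moduli with $\ap$ corrections}\label{s:sigma}

\subsection{Effective action and black hole backgrounds}\label{s:back}

We use the mostly plus signature. In an orthonormal frame let $\omega_{\mu ab}=g(e_a,\nabla_\mu e_b)$, and with $H=dB$ define
\be
\Omega^\pm_{\mu ab}=\omega_{\mu ab}\pm\tfrac12H_{\mu ab},\qquad R^\pm=d\Omega^\pm+\Omega^\pm\wedge\Omega^\pm .
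\ee
The corresponding covariant derivatives are $\nabla^\pm$. To first order in $\ap$, the tree level lagrangian can be put in the Bergshoeff--de Roo form \cite{BdR,MN}
\begin{align}
\mathcal L&=e^{-2\phi}\Big[R+4(\p\phi)^2-\frac1{12}\tilde H_{\mu\nu\rho}\tilde H^{\mu\nu\rho}+\sum_\pm\frac{\alpha_\pm}{8}R^\pm_{\mu\nu ab}R^{\pm\,\mu\nu ab}\Big],\label{L}\\
\tilde H&=H+\frac{\alpha_-}4\,{\rm CS}(\Omega^-)-\frac{\alpha_+}4\,{\rm CS}(\Omega^+),\nonumber
\end{align}
where ${\rm CS}(\Omega)=\Omega^a{}_b\wedge d\Omega^b{}_a+\frac23\Omega^a{}_b\wedge\Omega^b{}_c\wedge\Omega^c{}_a$. The pair $(\alpha_-,\alpha_+)$ is $(\ap,0)$ for the heterotic string, $(\ap,\ap)$ for the bosonic string and $(0,0)$ for type II. We write $\lambda=(\alpha_++\alpha_-)/4$, as in \cite{Moura}. The heterotic gauge fields are set to zero, and the heterotic Killing spinors are parallel for $\nabla^+$. With $H^2_{\mu\nu}=H_{\mu\rho\sigma}H_\nu{}^{\rho\sigma}$, the leading order field equations include
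\be\label{eom}
\mathcal E_{\mu\nu}\equiv R_{\mu\nu}+2\nabla_\mu\nabla_\nu\phi-\tfrac14H^2_{\mu\nu}=0,\qquad \nabla^\mu\big(e^{-2\phi}H_{\mu\nu\rho}\big)=0 .
\ee

The backgrounds are products $M\times T^p$ with $p\ge2$ and all fields living on $M$. At infinity $\phi\to0$ and $M$ approaches $\mathbb R^{1,d-1}$, $d\ge4$, times a torus of volume $V$, possibly twisted by Kaluza--Klein monopole charge. After integration over $T^p$ the action is $(16\pi GV)^{-1}\int_M\sqrt{-g}\,\mathcal L$, with $G$ the $d$-dimensional Newton constant. This class contains the rotating charged black holes of \cite{CY5,CY4}, which leave a $T^4$ untouched. We assume the following.
\begin{enumerate}
\item[(a)] The solution is stationary and has a regular expansion in $\ap$. Its event horizon is a Killing horizon $\mathbb R\times\Sigma$ with $\Sigma$ compact. The generator $\xi$ preserves all the fields and has constant surface gravity $\kappa\ge0$.
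\item[(b)] If $\kappa>0$, no cross section of the horizon is past weakly trapped in the Einstein frame.
\item[(c)] The scattering solution has a regular limit at zero frequency, in the sense of section \ref{s:low}.
\end{enumerate}
We take $\Sigma$ connected; otherwise the contributions of the components are added. Condition (b) expresses that the horizon is outermost. The leading order Einstein metric obeys the null energy condition, and in a globally hyperbolic spacetime weakly trapped surfaces then cannot communicate with the asymptotic region \cite{CGS}. We keep (b) as a hypothesis to avoid global technicalities. Condition (c) is not needed for static spherically symmetric black holes.

\subsection{The wave equation}

Let $u$ be a function on $M$, and deform two directions of $T^p$:
\be\label{pert}
ds^2=g_{\mu\nu}dx^\mu dx^\nu+e^{2u}dy_1^2+e^{-2u}dy_2^2+dy_3^2+\dots+dy_p^2 .
\ee
Among fluctuations independent of the $y_m$, only $u$ is even under every reflection $y_m\to-y_m$ and odd under $y_1\leftrightarrow y_2$. It therefore does not mix with other fields at linear order.

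The deformation preserves the volume element and changes the scalar curvature by $-2(\p u)^2$. Put $e^1=e^udy_1$ and $e^2=e^{-u}dy_2$, and let $a,b$ be tangent to $M$. The components $\Omega^\pm_{ab}$ are unchanged, and the new ones are $\Omega^{\pm1}{}_a=\p_au\,e^1$ and $\Omega^{\pm2}{}_a=-\p_au\,e^2$. Every new term in ${\rm CS}(\Omega^\pm)$ or in $R^\pm_{ab}$ contains $e^1$ twice or $e^2$ twice, and so vanishes. The remaining curvatures are
\be
R^{\pm1}{}_a=\nabla^\pm_\mu\p_au\;dx^\mu\wedge e^1+O(u^2),\qquad R^{\pm2}{}_a=-\nabla^\pm_\mu\p_au\;dx^\mu\wedge e^2+O(u^2),
\ee
together with $R^{\pm1}{}_2=O(u^2)$. None of them has a background value. Hence $(R^\pm)^2$ changes by $8(\nabla^\pm_\mu\p_\nu u)^2$ at quadratic order. In $\nabla^\pm_\mu\p_\nu u=\nabla_\mu\nabla_\nu u\pm\frac12H_{\mu\nu}{}^\rho\p_\rho u$ the first term is symmetric and the second antisymmetric, so the quadratic lagrangian is
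\be\label{L2}
\mathcal L_2=e^{-2\phi}\Big[-2(\p u)^2+4\lambda\Big(\nabla_\mu\nabla_\nu u\,\nabla^\mu\nabla^\nu u+\tfrac14H^{2\,\mu\nu}\p_\mu u\,\p_\nu u\Big)\Big].
\ee

Define $\Box_\phi u=e^{2\phi}\nabla^\mu(e^{-2\phi}\p_\mu u)$. Two integrations by parts give the weighted Bochner formula: up to a total derivative,
\be\label{bochner}
e^{-2\phi}\,\nabla_\mu\nabla_\nu u\,\nabla^\mu\nabla^\nu u\simeq e^{-2\phi}\big[(\Box_\phi u)^2-(R^{\mu\nu}+2\nabla^\mu\nabla^\nu\phi)\,\p_\mu u\,\p_\nu u\big].
\ee
Therefore
\be
\mathcal L_2\simeq e^{-2\phi}\big[-2(\p u)^2+4\lambda(\Box_\phi u)^2-4\lambda\,\mathcal E^{\mu\nu}\p_\mu u\,\p_\nu u\big].
\ee
The last term is $O(\ap^2)$ by (\ref{eom}). The middle term is removed by using $u+\lambda\Box_\phi u$ as the field, which changes nothing on shell at this order. We are left with
\be\label{wave}
\Box_\phi u=O(\ap^2),
\ee
where $g$ and $\phi$ are the corrected background fields. In the scheme (\ref{L}), then, the higher derivative couplings of the modulus cancel on every solution. Duality covariant reductions of the first order action on a torus can be found in \cite{EHS}; we need only the short computation above.

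\subsection{The low frequency limit}\label{s:low}

Let $\gamma_{ij}$ be the string frame metric on $\Sigma$, and set
\be
dA=V^{-1}e^{-2\phi}\sqrt\gamma\;dx,\qquad A_H=\int_\Sigma dA .
\ee
This is the horizon area in the $d$-dimensional Einstein frame, and (\ref{wave}) is the minimally coupled equation in that frame. For a static spherically symmetric black hole, extremal or not, it follows from \cite{DGM,Moura} that
\be\label{sigma}
\sigma=A_H+O(\ap^2).
\ee

For a general stationary black hole we use the flux argument of \cite{Higuchi}. Write $\xi=\p_t+m$, where $m$ is a rotational Killing vector, and choose $\Sigma$ tangent to $m$. Let $u\propto e^{-i\omega t}$ be the solution that is regular on the future horizon and has an incident plane wave of unit amplitude. The current $e^{-2\phi}\,{\rm Im}(\bar u\,\p_\mu u)$ is conserved. Dividing its flux through the horizon by the incident flux gives
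\be
\sigma(\omega)=\int_\Sigma|u|^2dA-\frac1\omega\int_\Sigma{\rm Im}\big(\bar u\,m^i\p_iu\big)\,dA .
\ee
Hypothesis (c) is that on $\Sigma$ one has $u=c(\omega)+o(\omega^{1/2})$ in the $C^1$ norm, with $c(\omega)$ a constant of unit modulus. Since $m$ preserves $dA$, the constant drops out of the second integral, which is then $o(\omega)$. Thus (\ref{sigma}) holds in this case too.

\section{Entropy of $\ap$-corrected stationary black holes}\label{s:entropy}

\subsection{Horizon data}

Near the horizon we use Gaussian null coordinates, with $\xi=\p_v$ and $r>0$ outside:
\be\label{gnc}
ds^2=(-2\kappa r+Fr^2)\,dv^2+2\,dv\,dr+2rX_i\,dv\,dx^i+\gamma_{ij}\,dx^idx^j .
\ee
The coefficients depend on $r$ and $x^i$. One has $\sqrt{-g}=\sqrt\gamma$, and the nonzero components of the inverse metric are
\be
g^{vr}=1,\qquad g^{rr}=2\kappa r+O(r^2),\qquad g^{ri}=-rX^i,\qquad g^{ij}=\gamma^{ij}.
\ee
From now on all quantities are evaluated at $r=0$, and $D_i$ is the Levi-Civita derivative of $\gamma$. We define
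\be
Y_i=H_{ivr},\qquad \theta=\p_r\log\big(e^{-2\phi}\sqrt\gamma\big),\qquad \dv Z=e^{2\phi}D_i\big(e^{-2\phi}Z^i\big).
\ee
Thus $\theta$ is the Einstein frame expansion along the past directed outward null normal, and $\int_\Sigma\dv Z\,dA=0$ for any $Z$.

The Christoffel symbols of the first kind include $\Gamma_{v,ir}=\Gamma_{i,vr}=-\Gamma_{r,iv}=\frac12X_i$ and $\Gamma_{r,vv}=-\Gamma_{v,vr}=\kappa$, while $\Gamma_{r,vr}=\Gamma_{\mu,rr}=0$. They give
\be\label{curv}
R_{vrvr}=\tfrac14|X|^2-F,\qquad \Pi^\pm_i\equiv g(\p_v,\nabla^\pm_i\p_r)=\tfrac12(X_i\pm Y_i).
\ee
The one-forms $\Pi^\pm$ are the connections induced by $\Omega^\pm$ on the normal bundle of $\Sigma$. In $R^\pm_{vrvr}$ the terms with $\nabla H$ vanish by antisymmetry, and the term quadratic in $H$ leaves
\be\label{Rpm}
R^\pm_{vrvr}=R_{vrvr}-\tfrac14|Y|^2 .
\ee

These quantities will be multiplied by $\ap$, so we may use (\ref{eom}) on them. On a Killing horizon $R_{vv}=\nabla_v\nabla_v\phi=0$, so $\mathcal E_{vv}=0$ reduces to $H_{vij}H_v{}^{ij}=0$. This and the $vr$ component of the two-form equation give
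\be\label{Hhor}
H_{vij}=0,\qquad H^2_{vr}=-2|Y|^2,\qquad \dv Y=0 .
\ee
Next, $\xi$ is Killing and preserves $\phi$, so
\be\label{komar}
e^{2\phi}\nabla_\nu\big(e^{-2\phi}\nabla^\mu\xi^\nu\big)=\big(R^\mu{}_\nu+2\nabla^\mu\nabla_\nu\phi\big)\xi^\nu=\tfrac14H^{2\,\mu}{}_\nu\,\xi^\nu .
\ee
From (\ref{gnc}), $2\nabla^v\xi^r=-2\kappa+(2F-|X|^2)r+O(r^2)$ and $2\nabla^v\xi^i=X^i+O(r)$. The component $\mu=v$ of (\ref{komar}) is therefore
\be\label{Feq}
2F-|X|^2-2\kappa\theta+\dv X=-|Y|^2 .
\ee
Eliminating $F$ with (\ref{curv}) we obtain
\be\label{key}
-R_{vrvr}=\tfrac14|X|^2-\tfrac12|Y|^2-\tfrac12\dv X+\kappa\theta .
\ee

We also need to know how the data depend on the cross section. For $Z$ tangent to the horizon, $\nabla_Z\xi=\varpi(Z)\,\xi$ with $\varpi=\kappa\,dv-\frac12X$. On the section $v=\beta(x)$, therefore,
\be\label{change}
X\;\to\;X-2\kappa\,d\beta ,
\ee
while $\gamma$ and $\phi$ are unchanged. The second null normal changes by a vector $Z$ tangent to the horizon. Since $R(\xi,Z)\xi=d\varpi(\xi,Z)\,\xi=0$ and $H_{vij}=0$, both $R_{vrvr}$ and $Y$ are unchanged.

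\subsection{The entropy formula}

The entropy is $S=-2\pi\int_\Sigma\sqrt\gamma\,P^{\mu\nu ab}\varepsilon_{\mu\nu}\varepsilon_{ab}$, where $\varepsilon=\p_v\wedge\p_r$ is the binormal, with $\varepsilon^2=-2$. For covariant terms, $P$ is the derivative of the lagrangian with respect to the curvature \cite{Wald}. The cross term in $-\tilde H^2/12$ contains
\be
\mp\frac{\alpha_\pm}{8}\,H^{\rho\mu\nu}\,\Omega^\pm_{\rho ab}\,R^\pm_{\mu\nu}{}^{ab}.
\ee
Being a Chern--Simons term, it contributes twice this naive derivative \cite{Tachikawa,EOP}. Hence
\be
16\pi GV\,P^{\mu\nu ab}=e^{-2\phi}\Big[e^{\mu[a}e^{b]\nu}+\sum_\pm\frac{\alpha_\pm}4\big(R^{\pm\,\mu\nu ab}\mp H^{\rho\mu\nu}\Omega^{\pm\,ab}_\rho\big)\Big],
\ee
in a frame adapted to the horizon. Contracting with the binormals gives
\be\label{S}
4GS=A_H-\sum_\pm\frac{\alpha_\pm}2\int_\Sigma\big(R^\pm_{vrvr}\mp Y\cdot\Pi^\pm\big)\,dA .
\ee
For the heterotic string this is equation (6.1) of \cite{EOP} in our conventions. There it is derived from the first law, on the bifurcation surface. By (\ref{change}) and $\dv Y=0$, the integral takes the same value on every cross section. As is standard \cite{CORT,Ruiperez}, the same integral gives the entropy of a degenerate horizon. Section \ref{s:MT} provides a check of this against the entropy function method.

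\section{Comparison between the cross section and the entropy}\label{s:compare}

\subsection{The difference as a horizon integral}

The corrected area $A_H$ appears in both (\ref{sigma}) and (\ref{S}) and cancels in the difference. The corrected solution is thus never needed. From (\ref{curv}), (\ref{Rpm}) and (\ref{key}),
\begin{align}
-R^\pm_{vrvr}\pm Y\cdot\Pi^\pm&=\tfrac14|X|^2-\tfrac14|Y|^2-\tfrac12\dv X+\kappa\theta\pm\tfrac12X\cdot Y+\tfrac12|Y|^2\nonumber\\
&=|\Pi^\pm|^2+\kappa\theta-\tfrac12\dv X .
\end{align}
The Chern--Simons term supplies exactly what is needed to complete the square. Integrating, we find on any cross section
\be\label{identity}
4GS-\sigma=\sum_\pm\frac{\alpha_\pm}2\int_\Sigma\big(|\Pi^\pm|^2+\kappa\theta\big)\,dA+O(\ap^2).
\ee
For $\kappa=0$ the right hand side is manifestly nonnegative.

\subsection{Nonextremal horizons}

Let $\kappa>0$. The expansion $\theta$ need not have a definite sign on an arbitrary section, so we use the freedom (\ref{change}). By (\ref{key}), the combination $\kappa\theta+\frac14|X|^2-\frac12\dv X$ is independent of the section. Put $\chi=e^{\kappa\beta}$, so that $X\to X-2\,d\log\chi$. The expansion $\theta'$ of the new section is then given by
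\be
\kappa\theta'=\kappa\theta+X\cdot D\log\chi-|D\log\chi|^2-\dv D\log\chi=\frac{\mathsf L\chi}{\chi},
\ee
where
\be
\mathsf L\chi=-\dv D\chi+X\cdot D\chi+\kappa\theta\,\chi .
\ee
This is the adjoint of the dilaton weighted stability operator of the horizon. The relation between that operator and the transverse expansion is known in general relativity \cite{Mars}.

On a compact connected manifold, an elliptic operator of this form has a real principal eigenvalue $\mu$ with a smooth positive eigenfunction \cite{AMS}. Taking $\chi$ to be that eigenfunction produces a section on which $\kappa\theta'=\mu$ is constant. If $\mu\le0$, the two past directed null expansions of this section would be $0$ and $\theta'\le0$, contrary to (b). So $\mu>0$.

We evaluate (\ref{identity}) on this section, and set $\mu=0$ when $\kappa=0$. In all cases
\be\label{general}
\boxed{\;4GS-\sigma=2\lambda\,\mu\,A_H+\frac{\alpha_-}8\int_\Sigma|X-Y|^2dA+\frac{\alpha_+}8\int_\Sigma|X+Y|^2dA+O(\ap^2).\;}
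\ee
This proves (\ref{main}) and the bound $\sigma\le4GS$. In the heterotic theory the first order term vanishes if and only if $\kappa=0$ and $X=Y$. In the bosonic theory it vanishes if and only if $\kappa=0$ and $X=Y=0$.

\subsection{Extremal horizons that saturate the bound}\label{s:rigid}

We now determine the geometry implied by $\kappa=0$ and $X=Y$. Let $\bar R_{ij}$ be the Ricci tensor of $\gamma$ and $\bar H$ the restriction of $H$ to $\Sigma$, and define
\be
\mathcal S_{ij}=\bar R_{ij}+2D_iD_j\phi-\tfrac14\bar H^2_{ij},\qquad \mathcal B_{ij}=\tfrac12e^{2\phi}D^k\big(e^{-2\phi}\bar H_{kij}\big).
\ee
On a degenerate horizon $R_{ij}=\bar R_{ij}+D_{(i}X_{j)}-\frac12X_iX_j$ \cite{KL}. Also $\nabla_i\nabla_j\phi=D_iD_j\phi$, and $H^2_{ij}=\bar H^2_{ij}-2Y_iY_j$ by (\ref{Hhor}). From $dH=0$ we get $\p_rH_{vij}=(dY)_{ij}$, and raising indices gives
\be
H^{rij}=r\,\big(dY-X\wedge Y-\iota_X\bar H\big)^{ij}+O(r^2).
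\ee
The $ij$ components of (\ref{eom}) thus become
\be
\mathcal S_{ij}=\tfrac12(X_iX_j-Y_iY_j)-D_{(i}X_{j)},\qquad 2\mathcal B=\iota_X\bar H+X\wedge Y-dY .
\ee
For $X=Y$ these equations and (\ref{Hhor}) reduce to
\be\label{soliton}
\mathcal S_{ij}=-D_{(i}X_{j)},\qquad \iota_X\bar H=2\mathcal B+dX,\qquad \dv X=0 .
\ee

The contracted Bianchi identity and $d\bar H=0$ imply, for arbitrary $\gamma$, $\phi$ and $\bar H$,
\be
e^{2\phi}D^i\big(e^{-2\phi}\mathcal S_{ij}\big)=\tfrac12D_j\Big(\bar R+4D^2\phi-4|D\phi|^2-\tfrac1{12}\bar H^2\Big)-\tfrac12\bar H_{jkl}\mathcal B^{kl}.
\ee
Contract this with $X^j$ and integrate with $dA$. The gradient drops out because $\dv X=0$. We also have $\int\mathcal B^{kl}(dX)_{kl}\,dA=0$, because $D_k(e^{-2\phi}\mathcal B^{kl})=0$ identically. Using (\ref{soliton}), what remains is
\be
\int_\Sigma\Big(D_{(i}X_{j)}D^{(i}X^{j)}+\mathcal B_{ij}\mathcal B^{ij}\Big)\,dA=0 .
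\ee
Both terms vanish, and so
\be\label{parallel}
D_iX_j=\tfrac12X^k\bar H_{kij},\qquad \mathcal S_{ij}=\mathcal B_{ij}=0 .
\ee

The vector $X$ is therefore Killing, and parallel for the connection $D^-$ with torsion $\bar H$. Contracting (\ref{parallel}) with $X^j$ shows that its norm is constant; we write $|X|=2/\ell$. Equation (\ref{Feq}) gives $F=0$. If $X=0$, the near-horizon geometry is $\mathbb R^{1,1}\times\Sigma$. Otherwise, locally $X=(2/\ell)(dy+\mathcal A)$ and $\gamma=(dy+\mathcal A)^2+\gamma_\perp$, with $\mathcal A$ and $\gamma_\perp$ defined on the space of orbits. The near-horizon metric is then
\be\label{ads3}
ds^2=2\,dv\,dr+\frac{4r}{\ell}\,dv\,(dy+\mathcal A)+(dy+\mathcal A)^2+\gamma_\perp .
\ee
The fibres with coordinates $(v,r,y)$ are locally $AdS_3$ of radius $\ell$.

Since $H\to-H$ is a symmetry of (\ref{eom}), the same conclusions hold when $X=-Y$. That structure is known for supersymmetric heterotic horizons \cite{GP}. Here it follows from one algebraic condition, without Killing spinors or any assumed isometry of $\Sigma$.

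\section{Neutral rotating black holes}\label{s:neutral}

Let $H=0$ and $\phi=0$ at leading order, so that $M$ is Ricci flat. The extrinsic curvature of $\Sigma$ along $\xi$ vanishes, and the Gauss equation reads $\bar R=-2R_{vrvr}$. From (\ref{sigma}) and (\ref{S}),
\be
4GS-\sigma=\lambda\int_\Sigma\bar R\,dA .
\ee
In this case our bound reduces to the positivity of the total scalar curvature of the horizon, which is familiar from \cite{GS}. For the Kerr black hole the Gauss--Bonnet theorem gives
\be
4GS-\sigma=8\pi\lambda ,
\ee
independently of the mass and spin. This is $2\pi\ap$ in the heterotic theory. For the $d$-dimensional Schwarzschild black hole of radius $R_H$,
\be
\frac{4GS}{\sigma}=1+\frac{(d-2)(d-3)\lambda}{R_H^2}.
\ee

\section{Charged heterotic black holes in $d=4$ and $d=5$}\label{s:charged}

Consider the static black holes carrying momentum, winding and five-brane charge, and in $d=4$ also Kaluza--Klein monopole charge \cite{CY5,CY4}. We label the charges by $a=n,w,W,N$ respectively, and write $s_a,c_a,t_a$ for the hyperbolic sine, cosine and tangent of the boost parameters $\delta_a\ge0$. With $Z_a=1+s_a^2/x$ and $f=1-1/x$, the leading order solution on the six-dimensional $M$ is
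\be
ds^2=-\frac{f\,dt^2}{Z_nZ_w}+\frac{Z_n}{Z_w}\Big(dy+\frac{s_nc_n}{x+s_n^2}\,dt\Big)^2+Z_W\,ds_4^2,\qquad e^{-2\phi}=\frac{Z_w}{Z_W}.
\ee
The two-form has $B_{ty}=\pm s_wc_w/(x+s_w^2)$, and a magnetic part which does not contribute to $Y$. The transverse metric is
\begin{align}
d=5:\quad& ds_4^2=f^{-1}d\rho^2+\rho^2d\Omega_3^2, && x=\rho^2/\rho_0^2,\nonumber\\
d=4:\quad& ds_4^2=Z_N^{-1}(dz+\rho_0s_Nc_N\cos\vartheta\,d\varphi)^2+Z_N\big(f^{-1}d\rho^2+\rho^2d\Omega_2^2\big), && x=\rho/\rho_0 .
\end{align}

Let $s$ be the proper distance from the horizon $x=1$. Then $x-1=s^2/L^2+O(s^4)$, with
\be
L=\rho_0c_W\quad(d=5),\qquad L=2\rho_0c_Wc_N\quad(d=4).
\ee
We use a section invariant under the spatial isometries, for which $r=\kappa s^2/2+O(s^4)$. In both dimensions $e^{-2\phi}\sqrt\gamma\propto\prod_a(x+s_a^2)^{1/2}$, so
\be
\kappa\theta=\frac2{L^2}\,\p_x\log\big(e^{-2\phi}\sqrt\gamma\big)=\frac1{L^2}\sum_a\frac1{c_a^2}.
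\ee
This is constant and positive, so it equals $\mu$ and condition (b) holds.

Both $X$ and $Y$ point along the $y$ circle. The norm of $X$ is $\sqrt{g_{yy}}$ times the orthonormal $ts$ component of the Kaluza--Klein field strength. The norm of $Y$ is the orthonormal $tsy$ component of $H$. Near the horizon the lapse is $s/(Lc_nc_w)$, $\sqrt{g_{yy}}=c_n/c_w$ and $dx=2s\,ds/L^2$. This gives
\be
|X|=\frac{2t_n}{L},\qquad |Y|=\frac{2t_w}{L}.
\ee
Let $\epsilon=+1$ if $X$ and $Y$ are antiparallel and $\epsilon=-1$ if they are parallel; this records the relative sign of momentum and winding. Using $t_a^2+c_a^{-2}=1$ in (\ref{main}), we find
\be\label{charged}
\frac{4GS}{\sigma}=1+\frac{\ap}{2L^2}\Big[\,2+2\epsilon\,t_nt_w+\sum_{a\ \rm magnetic}\frac1{c_a^2}\Big],
\ee
where the sum is over $W$ in $d=5$ and over $W,N$ in $d=4$. At zero charge this reproduces the Schwarzschild values of section \ref{s:neutral}.

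In the extremal limit all $\delta_a\to\infty$, and $L$ becomes the $AdS_3$ radius $\ell$. Then
\be\label{ext}
\frac{4GS}{\sigma}=1+(1+\epsilon)\frac{\ap}{\ell^2}.
\ee
The bound is saturated for $\epsilon=-1$. The supersymmetric solutions have $\epsilon=+1$, and give extremal spherically symmetric counterexamples to $\sigma=4GS$.

\section{The 1/4 BPS black holes in the Metsaev--Tseytlin scheme}\label{s:MT}

The computation of \cite{KM} uses the Metsaev--Tseytlin form of the heterotic action \cite{MT}. Its four-derivative terms are $\frac\ap8R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$, a term $RHH$, two terms $H^4$, and the Chern--Simons term of the Levi-Civita connection. We now compute $\sigma$ in that scheme, without using (\ref{S}).

The three-form has no components along $T^p$, and (\ref{pert}) does not change the components of the Riemann tensor along $M$. So only the Riemann squared term depends on $u$, and at quadratic order it gives $\ap\,\nabla_\mu\nabla_\nu u\,\nabla^\mu\nabla^\nu u$. By (\ref{bochner}) and (\ref{eom}),
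\be
\mathcal L_2\simeq e^{-2\phi}\Big[-2\Big(g^{\mu\nu}+\frac\ap8H^{2\,\mu\nu}\Big)\p_\mu u\,\p_\nu u+\ap(\Box_\phi u)^2\Big].
\ee
The last term is removed as before. On the horizon $H^{2\,\mu}{}_\nu\xi^\nu=-2|Y|^2\xi^\mu$ by (\ref{Hhor}), so the flux acquires a factor $1-\frac\ap4|Y|^2$. For the four-charge black hole with charges $n,w,N,W$ one has $|Y|^2=4/\ell^2$ and $\ell^2=NW\ap$. Hence
\be\label{MTsigma}
\sigma=A_H^{\rm MT}\Big(1-\frac1{NW}\Big),
\ee
where $A^{\rm MT}_H$ is the Einstein frame area in this scheme.

The corrected near-horizon solution of \cite{SS,KM} is reproduced in section 9 of \cite{Moura}. In units $\ap=16$, $G=2$, the squared string frame radius $v_2$ of the sphere and the four-dimensional dilaton factor $u_S$ are
\be
v_2=4(NW+3),\qquad u_S=\sqrt{\frac{nw}{NW}}\Big(1-\frac2{NW}\Big).
\ee
With $A_0=8\pi G\sqrt{nwNW}$, this gives $A_H^{\rm MT}=4\pi v_2u_S=A_0(1+1/NW)$ to first order. The entropy was computed in \cite{SS} from the entropy function. Altogether, to first order,
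\be
\sigma=A_0,\qquad 4GS=A_0\Big(1+\frac2{NW}\Big).
\ee
The ratio agrees with (\ref{ext}) for $\epsilon=+1$. This checks both the sign and the coefficient of the Chern--Simons term in (\ref{S}), which is responsible for the whole correction in this example.

The value $\sigma=4GS$ reported in \cite{KM} is what one would obtain if the correction in (\ref{MTsigma}) had the opposite sign. We have not identified the step of the pole method computation at which the two results part. Nor do we examine the microscopic argument given in that article.

\section{Discussion}\label{s:disc}

\subsection{Dependence on supersymmetry}

A supersymmetric heterotic solution has a null Killing vector, bilinear in the Killing spinor, which is parallel for $\nabla^+$. Being tangent to the event horizon and null, it is the generator $\xi$. Hence $\kappa=0$ and $\Pi^+=0$, that is, $X=-Y$. By section \ref{s:rigid} the norm $|X|=2/\ell$ is constant, and (\ref{main}) gives
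\be
\frac{4GS}{\sigma}=1+\frac{2\ap}{\ell^2}.
\ee
This holds for any rotation and any horizon topology.

Reversing the sign of $H$ in the leading order solution produces a black hole with $X=Y$, which saturates the bound. The examples of \cite{Moura} suggested that supersymmetry might be necessary for $\sigma=4GS$. For torus moduli we find the reverse: whenever the horizon carries electric flux, supersymmetry excludes the equality.

\subsection{Dependence on the string theory}

Each coefficient $\alpha_\pm$ multiplies a nonnegative quantity in (\ref{general}). The bound therefore rests on $\alpha_\pm\ge0$, which holds in all the string theories considered. In type II theories the first order difference vanishes identically. In the bosonic theory the two squares add up to $\frac\ap4\int(|X|^2+|Y|^2)\,dA$, so no horizon with rotation or electric flux saturates the bound. The sign of the effect is the same as that of the violation of the viscosity bound by curvature squared terms in anti-de Sitter space \cite{KP,BLMSY}, where the relevant field is also a transverse graviton.

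\subsection{Dependence on the scheme and on the scalar field}

The argument of \cite{Moura} for $\sigma=4GS$ was that $\sigma$ must be invariant under field redefinitions, as the entropy is and the area is not. The cross section is indeed invariant, as section \ref{s:MT} illustrates. But invariance does not single out the entropy. If $Q$ is any local horizon scalar of the appropriate dimension, then $S+\ap G^{-1}\int Q\,dA$ is equally invariant at first order, because a redefinition changes the second term only at order $\ap^2$. The cross section is an invariant of this kind, and (\ref{identity}) identifies its $Q$.

We have scattered one shape modulus. The tree level theory on $T^p$ has an $O(p,p)$ symmetry to all orders in $\ap$ \cite{Sen}. Its subgroup $O(p)\times O(p)$ fixes our backgrounds and acts irreducibly on the $p^2$ moduli that come from the metric and two-form on $T^p$. All of these therefore have the same cross section. Scalars that are sourced by the black hole are not covered by our analysis.

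\section{Conclusions and future work}

To first order in $\ap$, the low frequency absorption cross section of a torus modulus is the horizon area in the Bergshoeff--de Roo scheme. It falls short of $4GS$ by the nonnegative amount (\ref{general}). The equality proposed in \cite{Moura} is thus replaced by a sharp inequality, valid for rotating and nonextremal black holes as well as for the extremal spherical ones. In the heterotic theory it is saturated exactly by the extremal horizons with $X=Y$, whose geometry was determined in section \ref{s:rigid}.

Our results are perturbative and at string tree level, and they rely on hypotheses (a)--(c). They do not apply to small black holes, whose horizons have string size. Two extensions seem natural. One is to find whether the saturating solutions keep $\sigma=4GS$ at higher orders in $\ap$. The other is to determine the sign of $4GS-\sigma$ in type II theories, where the first corrections appear at order $\ap^3$.

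\end{document}
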